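# A short proof of the Smith–Spronk norm-continuity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smith and Spronk proved that a unitary representation $\pi$ of a locally compact group is norm continuous exactly when the maps $x\mapsto\int f(s)\pi(s)x\pi(s)^*\,ds$, $f\in L^1(G)$, lie in the Haagerup tensor product $C^*_\pi\otimes^h C^*_\pi$. We prove each direction in one paragraph, using a Riemann sum and the invertibility of a single operator. A second elementary argument handles $B(H)\otimes^hB(H)$ and gives a sharp distance estimate in the ordinary operator norm. We also derive their Fourier–Stieltjes formula for abelian groups directly from Parseval's identity.

## 1. Statement and background

Let $G$ be a locally compact group with identity $e$ and left Haar measure $m$. Let $\pi$ be a strongly continuous unitary representation of $G$ on a Hilbert space $H$. No countability assumptions are made. We regard $L^1(G)$ as a subspace of the algebra $M(G)$ of finite complex Radon measures. For $\mu\in M(G)$ and $x\in B(H)$, define the weak operator integrals

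$$
\pi(\mu)=\int_G\pi(s)\,d\mu(s),\qquad
\Gamma(\mu)(x)=\int_G\pi(s)x\pi(s)^*\,d\mu(s). \tag{1}
$$

Let $A=C^*_\pi$ be the norm closure of the $*$-algebra $\pi(L^1(G))$.

We write $a\otimes b$ for the map $x\mapsto axb$ on $B(H)$. A finite sum of such maps is an *elementary operator*. As in [SS, §2], the Haagerup tensor product $A\otimes^hA$ is realised as the closure, in the completely bounded norm, of the elementary operators with coefficients in $A$. The same applies to $B(H)\otimes^hB(H)$. Recall that $\|\Phi\|_{cb}$ is the supremum over $k$ of the norm of $\Phi$ acting entrywise on $M_k(B(H))$. In particular,

$$
\|\Phi\|\le\|\Phi\|_{cb},\qquad \|a\otimes b\|_{cb}\le\|a\|\,\|b\|.
$$

**Theorem A** (Smith–Spronk [SS, Theorem 3.7]). *The following are equivalent.*

1. *$\pi$ is norm continuous.*
2. *$\Gamma(L^1(G))\subset A\otimes^hA$.*
3. *$\Gamma(f)\in A\otimes^hA$ for some $f\in L^1(G)$ with $\int f\ne0$.*

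### Previous work

Størmer proved 1 ⇒ 2 for abelian groups [St, Lemma 5.6]. The only earlier proof of the full theorem known to me is that of [SS]. Its final step is short, but it rests on the following results.

- A homomorphism theorem for weak\* integrals in Banach algebras with a predual. This is applied to $\Gamma$ through an operator-space computation of the predual of the extended Haagerup tensor product (Proposition 3.1, Example 3.2(iii) and Proposition 3.5 there).
- The criterion that a representation in such an algebra is norm continuous exactly when the closed image of $L^1(G)$ is unital (Proposition 3.3).
- The equality of the closed images of $L^1(G)$, $\ell^1(G)$ and $M(G)$ in the norm-continuous case, applied to both $\pi$ and $s\mapsto\pi(s)\otimes\pi(s)^*$ (Corollary 3.4).
- The representation of Haagerup tensors by norm-convergent series [BS].

For other characterisations of norm continuity, for compact groups and compact quantum groups, see [Ch] and its references.

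### What is new

**A direct proof of Theorem A (§2).** It uses none of the four results above. From [SS] I keep three ideas: evaluation at the identity operator, continuity of translation in $L^1(G)$, and averaging over small sets. The simplification comes from two observations. One approximation with error less than $1$ already gives an explicit, norm-continuous formula for $\pi$. Conversely, local averages of $\pi$ can serve directly as the coefficients of a Riemann sum for $\Gamma(f)$.

**Arbitrary coefficients, with a sharp constant (§3).** The abstract of [SS] states the equivalence of 1 and 2 with $B(H)\otimes^hB(H)$ in place of $A\otimes^hA$. Evaluation at the identity does not by itself prove that form. It can be reduced to Theorem A through the slice-map theory of [Sm, §4]. We avoid that theory and prove a stronger statement, which I have not found in the literature.

**Theorem B.** *If $\pi$ is not norm continuous, then*

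$$
\|\Gamma(f)-S\|\ \ge\ \Big|\int_G f(s)\,ds\Big|
$$

*for every $f\in L^1(G)$ and every elementary operator $S$ on $B(H)$. The norm here is the ordinary operator norm.*

**A direct proof of the abelian theorem (§4).** We also reprove [SS, Theorem 4.2] in full, without its three-stage reduction and without the structure theory of abelian groups.

The three proofs are independent of one another.

## 2. Proof of Theorem A

Put $(L_tg)(s)=g(t^{-1}s)$. Left invariance of $m$ gives $\pi(t)\pi(g)=\pi(L_tg)$, and clearly $\|\pi(g)\|\le\|g\|_1$. We use the textbook fact that $t\mapsto L_tg$ is continuous from $G$ to $L^1(G)$ for each $g\in L^1(G)$ [HR, 20.4].

**3 ⇒ 1.** Scale $f$ so that $\int f=1$. Then $\Gamma(f)(1)=1$. Choose an elementary operator $S=\sum_{i=1}^n a_i\otimes b_i$ with coefficients in $A$ and $\|\Gamma(f)-S\|<1$. The operator $S(1)=\sum a_ib_i$ lies in $A$ and satisfies $\|1-S(1)\|<1$. By density, $\|1-\pi(g)\|<1$ for some $g\in L^1(G)$. Thus $\pi(g)$ is invertible in $B(H)$, and

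$$
\pi(t)=\pi(L_tg)\,\pi(g)^{-1}.
$$

The right side is norm continuous in $t$.

**1 ⇒ 2.** Let $\mu\in M(G)$ and $\varepsilon>0$. Choose a compact set $K$ with $|\mu|(G\setminus K)\le\varepsilon$. Cover $K$ by finitely many nonempty, relatively compact open sets $U_j$ such that $\|\pi(s)-\pi(t)\|\le\varepsilon$ for $s,t\in U_j$. The average $a_j=\pi(1_{U_j})/m(U_j)$ is a contraction in $A$, and $\|\pi(s)-a_j\|\le\varepsilon$ for $s\in U_j$. Hence, for $s\in U_j$, the map

$$
\pi(s)\otimes\pi(s)^*-a_j\otimes a_j^*
=(\pi(s)-a_j)\otimes\pi(s)^*+a_j\otimes(\pi(s)-a_j)^*
$$

has completely bounded norm at most $2\varepsilon$. Partition $K$ into Borel sets $K_j\subset U_j$ and integrate this bound at each matrix level:

$$
\Big\|\Gamma(\mu)-\sum_j\mu(K_j)\,a_j\otimes a_j^*\Big\|_{cb}
\le 2\varepsilon\|\mu\|+\varepsilon .
$$

So $\Gamma(\mu)\in A\otimes^hA$.

**2 ⇒ 3.** Take any $f$ with nonzero integral. ∎

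**Remark on the definition of $\Gamma$.** In [SS], $\Gamma(\mu)$ is introduced as a weak\* integral in the space of normal completely bounded maps. Here is a direct check that (1) defines the same map.

Write $\mu=h|\mu|$ with $|h|=1$, and define $V:H\to L^2(|\mu|;H)$ by $(V\xi)(s)=\pi(s)^*\xi$. This function is strongly measurable, because it is continuous and $|\mu|$ is carried by a $\sigma$-compact set. Formula (1) reads $\Gamma(\mu)(x)=V^*\tilde xV$, where $(\tilde x\zeta)(s)=h(s)x\zeta(s)$. So (1) defines a normal completely bounded map.

For $x$ of rank one, the functional $\Phi\mapsto\langle\Phi(x)\xi,\eta\rangle$ is a tensor product of two vector functionals, so it belongs to the predual used in [SS]. The two definitions therefore agree on rank-one operators, and by normality they agree everywhere.

## 3. Proof of Theorem B

We may assume $\int f=1$. Put $T=\Gamma(f)$, so that $T(1)=1$. Since $\|\pi(st)-\pi(s)\|=\|\pi(t)-1\|$, norm continuity fails at $e$. Thus there is $c>0$ such that every neighbourhood of $e$ contains a point $t$ with $\|\pi(t)-1\|>c$.

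**Step 1.** *For every $\varepsilon>0$ there are unit vectors $\xi_1,\xi_2,\dots$ such that*

$$
|\langle T(x)\xi_j,\xi_k\rangle|\le\varepsilon
\qquad(j\ne k,\ \|x\|\le1). \tag{2}
$$

Left invariance gives $\pi(t)T(x)=\Gamma(L_tf)(x)\,\pi(t)$. Hence, for a unit vector $\xi$ and $\|x\|\le1$,

$$
\|(\pi(t)-1)T(x)\xi\|\le\|L_tf-f\|_1+\|f\|_1\,\|\pi(t)\xi-\xi\|. \tag{3}
$$

The right side does not depend on $x$ and tends to $0$ as $t\to e$. The same bound holds with $T(x)^*=\Gamma(\bar f)(x^*)$ in place of $T(x)$.

Suppose $\xi_1,\dots,\xi_{k-1}$ have been chosen. Choose $t$ with $\|\pi(t)-1\|>c$ so close to $e$ that the right side of (3) is at most $c\varepsilon$ for each of these vectors. Then choose $v$ with $\|v\|\le1/c$ such that $\xi_k=(\pi(t)-1)^*v$ is a unit vector. For $j<k$ and $\|x\|\le1$,

$$
|\langle T(x)\xi_j,\xi_k\rangle|
=|\langle(\pi(t)-1)T(x)\xi_j,v\rangle|\le\varepsilon .
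$$

The same computation for $T(x)^*$ bounds $|\langle T(x)\xi_k,\xi_j\rangle|$. This proves (2) by induction.

**Step 2.** Let $S=\sum_{i=1}^na_i\otimes b_i$. Fix $N\ge2$, apply Step 1 with $\varepsilon=N^{-2}$, and put $\xi=\xi_1+\dots+\xi_N$.

By (2) with $x=1$, the Gram matrix of $\xi_1,\dots,\xi_N$ has off-diagonal entries of modulus at most $N^{-2}$. So $\|\xi\|^2\ge N-1$, and the Gram matrix has norm at most $2$. The latter means that $\sum_{j\le N}|\langle w,\xi_j\rangle|^2\le2\|w\|^2$ for all $w\in H$. Summing over an orthonormal basis of the range of $q$ gives

$$
\sum_{j=1}^N\langle q\xi_j,\xi_j\rangle\le2n
\quad\text{for every orthogonal projection $q$ of rank at most $n$.} \tag{4}
$$

Let $p$ be the orthogonal projection onto $\operatorname{span}\{b_1\xi,\dots,b_n\xi\}$. Then

$$
S(1-p)\,\xi=\sum_i a_i(1-p)b_i\xi=0 .
$$

Now expand $\langle T(p)\xi,\xi\rangle=\sum_{j,k\le N}\langle T(p)\xi_j,\xi_k\rangle$. By (2), the off-diagonal terms contribute at most $1$ in modulus. By (4) with $q=\pi(s)p\pi(s)^*$, integrated against $|f|$, the diagonal terms contribute at most $2n\|f\|_1$. Since $\|1-p\|\le1$, we obtain

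$$
\|T-S\|\ \ge\ \frac{|\langle T(1-p)\xi,\xi\rangle|}{\|\xi\|^2}
\ \ge\ 1-\frac{2n\|f\|_1+1}{N-1}.
$$

Let $N\to\infty$. ∎

**Corollary.** *Theorem A remains true with $A\otimes^hA$ replaced by $B(H)\otimes^hB(H)$, or by the operator-norm closure of all elementary operators.*

*Moreover, let $f\ge0$ with $\int f=1$. In either the operator norm or the completely bounded norm, the distance from $\Gamma(f)$ to the elementary operators is $0$ if $\pi$ is norm continuous, and $1$ otherwise.*

*Proof.* Both spaces contain $A\otimes^hA$, so 1 ⇒ 2 ⇒ 3 still holds. Both consist of operator-norm limits of elementary operators, so Theorem B gives 3 ⇒ 1. In the last statement, the value $0$ comes from Theorem A and the lower bound $1$ from Theorem B. The matching upper bound is $\|\Gamma(f)-0\|_{cb}\le1$. ∎

Counting ranks, as in Step 2, is a familiar way to bound from below the number of Kraus operators needed to approximate a quantum channel; compare [LW]. Magajna [Ma, §2] also uses operators that annihilate finitely many prescribed vectors. By a packing argument, he shows that certain long sums $\sum e_i\otimes f_i$ are at distance at least $1/5$ from elementary operators of bounded length.

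## 4. The abelian theorem

Now let $G$ be abelian. Following [SS], put $\hat\mu(\sigma)=\int\sigma(s)\,d\mu(s)$ for $\sigma\in\widehat G$. We first recall the objects in the statement.

Let $M$ be the norm closure of $\pi(M(G))$, and let $E_\pi\subset\widehat G$ be the spectrum of $A$. The Gelfand transform of $A$ sends $\pi(g)$ to $\hat g|_{E_\pi}$. Since $A$ is an ideal in $M$, this transform extends to a $*$-homomorphism $F:M\to C_b(E_\pi)$. Apply $F$ to $\pi(\mu)\pi(g)=\pi(\mu*g)$, with $g\in L^1(G)$ chosen so that $\hat g(\sigma)\neq0$. This gives

$$
F(\pi(\mu))(\sigma)=\hat\mu(\sigma)\qquad(\sigma\in E_\pi). \tag{5}
$$

The extended Haagerup tensor product $M\otimes^{eh}M$ consists of the maps $\sum_i v_i\otimes w_i$ with $v_i,w_i\in M$ for which the finite partial sums of $\sum v_iv_i^*$ and $\sum w_i^*w_i$ are bounded. The index set is arbitrary, and $\sum v_ixw_i$ converges in the weak operator topology. The map $F\otimes F$ acts termwise [ER]: it sends such a sum to the function $(\sigma,\tau)\mapsto\sum_iF(v_i)(\sigma)F(w_i)(\tau)$.

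For a locally compact space $E$, consider the functions $\sum_i\varphi_i(\sigma)\overline{\psi_i(\tau)}$ on $E\times E$ with $\sum|\varphi_i|^2$ and $\sum|\psi_i|^2$ bounded. Such a function belongs to

- $V^b(E)=C_b(E)\otimes^{eh}C_b(E)$ if all $\varphi_i,\psi_i$ lie in $C_b(E)$;
- $V^0(E)=C_0(E)\otimes^{eh}C_0(E)$ if they all lie in $C_0(E)$;
- $V_0(E)=C_0(E)\otimes^hC_0(E)$ if they all lie in $C_0(E)$ and both sums of squares converge uniformly.

**Theorem C** (Smith–Spronk [SS, Theorem 4.2]). *Let $\mu\in M(G)$ and put $u(\sigma,\tau)=\hat\mu(\sigma\tau^{-1})$. Then $\Gamma(\mu)\in M\otimes^{eh}M$ and*

$$
(F\otimes F)\Gamma(\mu)=u\quad\text{on }E_\pi\times E_\pi .
$$

*For every closed $E\subset\widehat G$, the restriction of $u$ to $E\times E$ lies in $V^b(E)$. It lies in $V^0(E)$ if $\mu\in L^1(G)$, and in $V_0(E)$ if $E$ is compact.*

The proof in [SS] first extends $F$ normally to a von Neumann algebra under extra hypotheses. It then treats measures on compactly generated open subgroups, and finally sums over cosets. Along the way it expands the scalar function $u$ by Parseval's identity, following [ST]. Expanding the operator $\Gamma(\mu)$ and the function $u$ in one common basis makes all three stages unnecessary.

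*Proof.* Write $\mu=h\nu$ with $\nu=|\mu|$ and $|h|=1$. Choose an orthonormal basis $(e_i)$ of $L^2(\nu)$ consisting of real functions. Since $\nu$ is finite, $e_i\mu$ and $e_i\nu$ belong to $M(G)$. Put

$$
a_i=\pi(e_i\mu),\qquad b_i=\pi(e_i\nu),\qquad
\varphi_i=\widehat{e_i\mu},\qquad \psi_i=\widehat{e_i\nu}.
$$

For $x\in B(H)$ and $\xi,\eta\in H$, the functions $s\mapsto x\pi(s)^*\xi$ and $s\mapsto\overline{h(s)}\pi(s)^*\eta$ lie in $L^2(\nu;H)$. Their $e_i$-coefficients are $xb_i^*\xi$ and $a_i^*\eta$. Parseval's identity gives

$$
\langle\Gamma(\mu)(x)\xi,\eta\rangle=\sum_i\langle xb_i^*\xi,a_i^*\eta\rangle,
\qquad
\sum_i\|a_i^*\xi\|^2=\sum_i\|b_i^*\xi\|^2=\|\mu\|\,\|\xi\|^2 .
$$

Thus $\Gamma(\mu)=\sum_i a_i\otimes b_i^*\in M\otimes^{eh}M$.

For $\sigma,\tau\in\widehat G$, the functions $h\sigma$ and $\tau$ in $L^2(\nu)$ have $e_i$-coefficients $\varphi_i(\sigma)$ and $\psi_i(\tau)$. Parseval's identity now gives

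$$
\sum_i\varphi_i(\sigma)\overline{\psi_i(\tau)}=\int\sigma\bar\tau\,d\mu=u(\sigma,\tau),
\qquad
\sum_i|\varphi_i|^2=\sum_i|\psi_i|^2=\|\mu\| . \tag{6}
$$

By (5), $F(a_i)=\varphi_i$ and $F(b_i^*)=\overline{\psi_i}$ on $E_\pi$. The formula for $(F\otimes F)\Gamma(\mu)$ follows.

Restricting (6) to $E$ shows that $u\in V^b(E)$. If $\mu\in L^1(G)$, then $e_i\mu,e_i\nu\in L^1(G)$. The Riemann–Lebesgue lemma then puts $\varphi_i|_E$ and $\psi_i|_E$ in $C_0(E)$, so $u\in V^0(E)$.

Finally, let $E$ be compact. The finite partial sums of the two sums of squares in (6) are increasing nets of continuous functions with a constant limit. By Dini's theorem they converge uniformly on $E$, so $u\in V_0(E)$. ∎

## References

[BS] D. P. Blecher and R. R. Smith, *The dual of the Haagerup tensor product*, J. London Math. Soc. (2) 45 (1992), 126–144.

[Ch] A. Chirvasitu, *Spectral finiteness, quantum norm continuity and classical points*, arXiv:2603.12090.

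[ER] E. G. Effros and Z.-J. Ruan, *Operator space tensor products and Hopf convolution algebras*, J. Operator Theory 50 (2003), 131–156.

[HR] E. Hewitt and K. A. Ross, *Abstract Harmonic Analysis I*, Springer, 1963.

[LW] C. Lancien and A. Winter, *Approximating quantum channels by completely positive maps with small Kraus rank*, arXiv:1711.00697.

[Ma] B. Magajna, *Uniform approximation by elementary operators*, Proc. Edinb. Math. Soc. 52 (2009), 731–749; arXiv:0902.0285.

[Sm] R. R. Smith, *Completely bounded module maps and the Haagerup tensor product*, J. Funct. Anal. 102 (1991), 156–175.

[SS] R. R. Smith and N. Spronk, *Representations of group algebras in spaces of completely bounded maps*, Indiana Univ. Math. J. 54 (2005), 873–896; arXiv:math/0310421. Numbering refers to the arXiv version.

[ST] N. Spronk and L. Turowska, *Spectral synthesis and operator synthesis for compact groups*, J. London Math. Soc. (2) 66 (2002), 361–376.

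[St] E. Størmer, *Regular abelian Banach algebras of linear maps of operator algebras*, J. Funct. Anal. 37 (1980), 331–373.
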